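\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title{On the periodic steady state of the $M_t/GI/n+M$ queue\\ in heavy traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The periodic steady state of a many-server queue with time-periodic Poisson arrivals and exponential abandonment is shown to obey a law of large numbers for every service-time distribution with finite mean. As a rule, the limit solves a linear programme. The exception is an overloaded queue with lattice service times. Its fluid model has a continuum of solutions, and the heavy-traffic and large-time limits do not commute. The steady state is then selected by exponentially rare events: it follows the unique solution that makes an idle server least likely. If the period is commensurable with the lattice span and the service times have finite variance, the servers are spaced more evenly than independent ones would be. This yields a central limit theorem with an anomalous variance.
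\end{abstract}

\section{Introduction}

A many-server queue with abandonment and a periodic arrival rate is the basic model of a call centre or a hospital ward that runs day after day. Such a system is judged by its periodic steady state, which is approximated by letting the arrival rate and the number of servers grow together. For exponential service times, Mandelbaum, Massey, and Reiman \cite{MMR} obtain fluid and diffusion limits on bounded time intervals, and Puhalskii \cite{Puh} proves that they carry over to the periodic steady state. Liu and Whitt \cite{LWa} show that the fluid model with exponential service and general patience forgets its initial state. For general service times, the fluid model is proposed by Whitt \cite{Whi} and justified by Kang and Ramanan \cite{KR} and Zhang \cite{Zha}. Long and Zhang \cite{LZ} and Atar, Kang, Kaspi, and Ramanan \cite{AKKR} determine its large-time behaviour for a constant arrival rate, under conditions on the renewal function or the hazard rate of the service time. The latter authors ask for the full class of service-time distributions for which it converges. Steady-state limits at critical load are found by Gamarnik and Mom\v{c}ilovi\'c \cite{GM}, Dai, Dieker, and Gao \cite{DDG}, and Aghajani and Ramanan \cite{AR}.

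These steady-state results rest on the limiting dynamics having only one stationary or periodic regime. Liu and Whitt \cite{LWb} discovered that this can fail. With deterministic service times and overload, the fluid model has one equilibrium, which attracts no other state, and uncountably many periodic solutions. The fluid model then does not identify the steady state. To our knowledge, the limit of the steady state has not been found in this case, even for a constant arrival rate. The same difficulty arises for any lattice distribution, for instance, when stays last a whole number of days.

This paper finds the fluid-scale limit of the periodic steady state for all service-time distributions with finite mean. The limit is always deterministic and periodic. Outside the overloaded lattice case, it is the unique flow of maximal throughput. In the overloaded lattice case, each server keeps its phase relative to the lattice until it runs out of customers, which takes a time exponential in the number $n$ of servers. We prove that the phases settle on the distribution that maximises the exponent of that time. If the period and the span are incommensurable, this distribution is uniform. If they are commensurable, it is in general locked to the arrival pattern. In the commensurable case with finite variance, the counting function of the phases is within $O(n^{1/3}\log n)$ of its limit in the $L^1$ norm, whereas independent phases would be at a distance of order $\sqrt n$. Consequently, a term disappears from the variance of the queue length. The number of servers is constant and the patience times are exponential throughout, so the results extend \cite{Puh} in the service-time distribution only.

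The method is variational. A queue that does not idle its servers needlessly has at least the throughput of any queue run by a timetable, so its servers are idle at most as often as under the best timetable. If the steady state gave appreciable weight to worse phases, the servers would be idle more often than that. The throughput comparison is a coupling of the kind used by Bhattacharya and Ephremides \cite{BE}. The device of keeping servers busy with fictitious customers is taken from Gamarnik and Goldberg \cite{GG}. The lower bound on idleness combines an exponential change of measure with a small-deviation estimate in the spirit of Mogul'skii \cite{Mog}.

Section~\ref{sec:fluid} introduces the queue and finds what the fluid model implies about its steady state. Section~\ref{sec:periodic} contains the main results, Theorem~\ref{the:select} on the selection of the phases and Theorem~\ref{the:lln} on the law of large numbers. Section~\ref{sec:clt} treats the diffusion scale, see Theorem~\ref{the:clt}. The lower bounds on the probability of idleness are proved in the appendix.

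\paragraph{Notation and conventions.}
The letter $C$ denotes positive constants that do not depend on $n$ and may change from line to line. Measures on $\R$ are locally finite and carry the vague topology. A distribution function of a measure $k$ is any right-continuous $K$ with $K(t)-K(s)=k((s,t])$. For a distribution $G$ on $(0,\infty)$, we write $\bar G=1-G$. It is lattice with span $d$ if $d$ is the greatest number such that $G$ is concentrated on $d\Z$. In that case $t\equiv s$ means that $t-s\in d\Z$, and a \emph{profile} is a $d$-periodic measure $\nu$ on $\R$ with $\nu((0,d])=1$.

\section{The queue and its fluid model}\label{sec:fluid}

The $n$th queue has $n$ servers. Customers arrive according to a Poisson process of rate $n\lambda_t$, $t\in\R$, where $\lambda$ is nonnegative, bounded, measurable, $T$-periodic, and not zero a.e. They are served in the order of arrival, and no server is idle while a customer waits. The patience times are exponential with parameter $\theta>0$. The service times have an arbitrary distribution $G$ on $(0,\infty)$ with finite mean $1/\mu$. All of these are independent.

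A customer stays no longer than the sum of the patience and service times. With positive probability, this bound shows that all customers who arrived before time $0$ have left by time $0$. By the ergodic theorem, the same happens at infinitely many multiples of $T$ in both directions. Starting the queue empty at these times defines a version on $\R$ whose law is invariant under the shift by $T$. A queue with any other initial state coincides with this version after a finite time. We call it the periodic steady state and work with it unless stated otherwise.

Let $Q^n_t$ be the number of waiting customers and $B^n_t$ the number of busy servers. Let $\tau_i$ be the times of entry into service, $S_i$ the corresponding service times, and $k^n=n^{-1}\sum_i\delta_{\tau_i}$. Put
\[
\Lambda_t=\int_{-\infty}^t\lambda_se^{-\theta(t-s)}\,ds,\qquad \bar\Lambda=\theta^{-1}\sup_t\lambda_t .
\]
The number of customers whose patience has not run out by time $t$ is Poisson with mean $n\Lambda_t$ and bounds $Q^n_t$. Also, $\bE k^n((0,T])\le\int_0^T\lambda_s\,ds$. For a measure $k$, define
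\[
q_t(k)=\Lambda_t-\int_{(-\infty,t]}e^{-\theta(t-s)}k(ds),\qquad
b_t(k)=\int_{(-\infty,t]}\bar G(t-s)\,k(ds).
\]

\begin{lemma}\label{le:mart}
\begin{enumerate}
\item We have $\bE(Q^n_t/n-q_t(k^n))^2\le C/n$. For measurable $f$ with $|f|\le1$,
\[
\bE\Bigl(\frac1n\sum_if(\tau_i)\ind{\tau_i\le t<\tau_i+S_i}-\int_{(-\infty,t]}f(s)\bar G(t-s)\,k^n(ds)\Bigr)^2\le\frac1n .
\]
\item Consider on $[s_0,t]$ a queue $Q$ with Poisson arrivals of bounded rate $n\tilde\lambda_s$ and abandonment rate $\theta$ per customer, from which single customers are removed at stopping times $\tau_i$. Let $c$ be complex, $|c|<1$, and $c_s=ce^{-\theta(t-s)}$. Given $Q_{s_0}$, the process
\begin{equation}\label{eq:M}
M_s=(1-c_s)^{Q_s}\prod_{\tau_i\le s}(1-c_{\tau_i})\,\exp\Bigl(n\int_{s_0}^s\tilde\lambda_uc_u\,du\Bigr)
\end{equation}
is a martingale, and a removal leaves it unchanged. If $0\le c<1$, then under the measure with density $M/M_{s_0}$ the arrival rate is $n\tilde\lambda_s(1-c_s)$ and the abandonment rate per customer is $\theta/(1-c_s)$.
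\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be the compensated arrival process minus the compensated abandonment process. Then $Q^n_t-nq_t(k^n)=\int_{-\infty}^te^{-\theta(t-s)}dN_s$ and $d\langle N\rangle_s=(n\lambda_s+\theta Q^n_s)\,ds$, which gives the first bound. The variables $f(\tau_i)\ind{\tau_i\le t}(\ind{\tau_i+S_i>t}-\bar G(t-\tau_i))$ are martingale differences in the order of entry. Their total variance is at most $n\bE b_t(k^n)=\bE B^n_t\le n$.

In part 2, an arrival multiplies $M$ by $1-c_s$ and an abandonment divides it by $1-c_s$. Between jumps, its logarithmic derivative is $n\tilde\lambda_sc_s-\theta Q_sc_s/(1-c_s)$, which compensates these jumps. Integrability holds because $Q_s-Q_{s_0}$ is bounded by a Poisson variable. The last assertion is Girsanov's theorem.
\end{proof}

A measure $k$ is called \emph{feasible} if $q_t(k)\ge0$ and $b_t(k)\le1$ for all $t$. It is a \emph{fluid solution} if, in addition, $\min(q_t(k),1-b_t(k))=0$ for all $t$. Let $\mathcal G$ and $\mathcal P$ be the operators of convolution with $G$ and with the exponential distribution of parameter $\theta$. In terms of a distribution function $K$,
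\begin{equation}\label{eq:GP}
b(k)=K-\mathcal GK,\qquad q(k)=\Lambda-K+\mathcal PK .
\end{equation}
The bound $b(k)\le1$ implies that $k((s,t])\le C(1+t-s)$. Hence $b(k)$ and $q(k)$ are right-continuous, and it suffices to check the defining conditions for almost all $t$. If feasible measures converge, then the corresponding $b_t$ and $q_t$ converge for all but countably many $t$, by dominated convergence. Thus both the feasible measures and the fluid solutions form compact sets.

The \emph{throughput} of a $T$-periodic measure is $k((0,T])/T$. Consider the linear programme
\begin{equation}\label{eq:LP}
\gamma^*=\max\{k((0,T])/T:\ k\text{ is feasible and $T$-periodic}\}.
\end{equation}
The maximum is attained by compactness. The average of $b_t(k)$ over a period is the throughput divided by $\mu$, so $\gamma^*\le\mu$.

\begin{lemma}\label{le:tight}
The sequence $k^n$ is tight. Every limit point $k$ in distribution is a.s.\ a fluid solution, and its law is invariant under the shift by $T$.
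\end{lemma}
\begin{proof}
Tightness follows from the bound on $\bE k^n((0,T])$, which also gives
\begin{equation}\label{eq:tail}
\bE\int_{(-\infty,t-L)}\bar G(t-s)\,k^n(ds)\le C\int_{L-T}^\infty\bar G(x)\,dx\qquad (L\ge T).
\end{equation}
Assume, by Skorohod's representation, that a subsequence converges a.s. By \eqref{eq:tail} and its analogue for the exponential kernel, $b(k^n)\to b(k)$ and $q(k^n)\to q(k)$ in probability in $L^1$ on bounded intervals. It remains to note that $\min(Q^n_t,n-B^n_t)=0$ and to apply Lemma~\ref{le:mart}.
\end{proof}

\begin{lemma}\label{le:fluid}
\begin{enumerate}
\item If $\gamma^*<\mu$, then there is only one fluid solution. It has no atoms and is the unique solution of \eqref{eq:LP}.
\item Let $\gamma^*=\mu$, and let $k$ be a solution of \eqref{eq:LP} or a limit point of the $k^n$. If $G$ is nonlattice, then $k(dt)=\mu\,dt$ a.s. If $G$ is lattice with span $d$, then a.s.\ $k=\mu d\,\nu$ for some profile $\nu$.
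\end{enumerate}
\end{lemma}
\begin{proof}
With a fluid solution $k$ we associate a walk that moves backward in time. From a point $t$ with $q_t(k)>0$ it makes a step with distribution $G$. From a point with $q_t(k)=0$ it makes an exponential step with parameter $\theta$. Let $\pi$ be its transition operator. By \eqref{eq:GP}, for every feasible $k'$,
\begin{equation}\label{eq:super}
K-K'\ge\pi(K-K').
\end{equation}
Let $k^*$ solve \eqref{eq:LP}. We begin with two observations.

(a) \emph{If $k$ is a fluid solution and $K(t)/t\to\gamma$ as $t\to-\infty$, then $\gamma\ge\gamma^*$.} Otherwise, let $\Delta=K-K^*$ and $a=(\gamma^*-\gamma)/2>0$. The function $\Delta(t)+at$ is bounded below on $(-\infty,0]$. If it is within $\epsilon$ of its infimum at $t$, then $\Delta(s)\ge\Delta(t)+a(t-s)-\epsilon$ for $s\le t$. For small $\epsilon$ this contradicts \eqref{eq:super}.

(b) \emph{For each $\gamma>\gamma^*$ there is $C_\gamma$ such that $k((s,t])\le\gamma(t-s)+C_\gamma$ for all feasible $k$ and all $s<t$.} Otherwise there are feasible measures with mean density at least $\gamma$ on longer and longer intervals. Average each of them over the shifts by multiples of $T$ that correspond to its interval. The averages are feasible. A limit point of them is feasible and $T$-periodic, with throughput at least $\gamma$, which is impossible.

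Suppose that $\gamma^*<\mu$, and let $k$ be a fluid solution. One exists by Lemma~\ref{le:tight}. Start the walk at $t$. Let $N$ be the number of steps before the first exponential step, and let $W_j$ be the length of the first $j$ steps. Since $K=1+\mathcal GK$ wherever $q(k)>0$, Wald's identity and (b) give, for $\gamma\in(\gamma^*,\mu)$,
\[
\bE(N\wedge j)=\bE\bigl(K(t)-K(t-W_{N\wedge j})\bigr)\le(\gamma/\mu)\,\bE(N\wedge j)+C_\gamma .
\]
So $\bE N$ and $\bE W_N$ are bounded uniformly in $t$ and $k$, and $\bP(W_N\le L_0)\ge1/2$ for some $L_0$. Stopping the walk after step $N+1$, we find that every $f\ge0$ with $f\ge\pi f$ satisfies
\begin{equation}\label{eq:harnack}
f(t)\ge\frac12\int_{-\infty}^{t-L_0}\theta e^{-\theta(t-s)}f(s)\,ds .
\end{equation}

Let $D(t)=k((t,t+T])$. By \eqref{eq:super} with $k'$ the shift of $k$ by $T$, inequality \eqref{eq:harnack} applies to $f=\sup D-D$. Take $t_m$ with $f(t_m)\to0$, shift $k$ by multiples of $T$ so as to bring $t_m$ into $[0,T)$, and pass to a limit. We obtain a fluid solution $\tilde k$ with $\tilde k((s,s+T])=\sup D$ for almost all $s<-L_0$. By (b), $\sup D\le\gamma^*T$. With the roles of $k$ and $k'$ exchanged, \eqref{eq:harnack} applies to $D-\inf D$, and the same argument with (a) gives $\inf D\ge\gamma^*T$. Thus $k$ is $T$-periodic with throughput $\gamma^*$. Now \eqref{eq:harnack} applies to the periodic function $K-K^*-\inf(K-K^*)$, which therefore vanishes. So $k=k^*$.

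Let $F(t)=k((t,t+h])$. Where $q_t(k)>0$, we have $b_{t+h}(k)\le b_t(k)$, that is, $F(t)\le\mathcal GF(t)$. Where $q_t(k)=0$, the inequality $q_{t+h}(k)\ge0$ gives $F(t)\le he^{\theta h}\sup\lambda$. Since $F$ is bounded and $N<\infty$ a.s., the latter bound holds for all $t$. Hence $k$ has no atoms.

Suppose that $\gamma^*=\mu$. For a limit point $k$, the ergodic theorem provides an a.s.\ limit $\gamma$ of $K(t)/t$ as $t\to-\infty$, and $\gamma\ge\mu$ by (a). Hence $\bE\int_0^Tb_t(k)\,dt=T\bE\gamma/\mu\ge T$, so $b(k)=1$ a.s. The same equality holds for solutions of \eqref{eq:LP}. By \eqref{eq:GP}, the convolution $F$ of $k$ with any smooth compactly supported function is then a bounded continuous solution of $F=\mathcal GF$. By the Choquet--Deny theorem \cite[Section XI.9]{Fel}, every point of the support of $G$ is a period of $F$, and hence of $k$. The equality $b(k)=1$ fixes the normalisation.
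\end{proof}

Conversely, if $G$ is lattice, then $b(\mu d\,\nu)=1$ for every profile $\nu$. We call the queue \emph{degenerate} if $G$ is lattice and
\begin{equation}\label{eq:deg}
\inf_tq_t(\mu d\,\nu)>0
\end{equation}
for some profile $\nu$. All nearby profiles then give fluid solutions as well.

\begin{remark}
If $\lambda$ is constant and $G$ is lattice, degeneracy means that $\lambda>\mu$. If $d=T$, it means that $\int_0^T\lambda_s\,ds>\mu T$. For sufficiency take $\nu(dt)$ proportional to $\lambda_t\,dt$, and for necessity average $q_t$ over a period.
\end{remark}

\section{Convergence of the periodic queue lengths}\label{sec:periodic}

Until Theorem~\ref{the:lln}, $G$ is lattice with span $d$. Let $(\xi_j,\,j\in\Z)$ be the stationary sequence of zeros and ones that marks the epochs $jd$ of a renewal process with interarrival distribution $G$. Thus $\bE\xi_0=\mu d$. Put
\[
\varphi(x)=\log\bE\prod_{j\ge0}\bigl(1-xe^{-\theta jd}\bigr)^{-\xi_{-j}},\qquad 0\le x<1 .
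\]
This function is convex and increasing. It is analytic near $0$, with $\varphi(0)=0$ and $\varphi'(0)=\mu d/(1-e^{-\theta d})$. For a profile $\nu$, let $\Sigma(\nu)$ be the set of $t$ such that $\nu((s,t])>0$ for all $s<t$, and define
\begin{gather}
J(t,c,\nu)=c\Lambda_t-\int_{(t-d,t]}\varphi\bigl(ce^{-\theta(t-s)}\bigr)\,\nu(ds),\label{eq:J}\\
I(\nu)=\inf_{t\in\Sigma(\nu)}\ \sup_{0\le c<1}J(t,c,\nu),\qquad I^*=\sup_\nu I(\nu).\label{eq:I}
\end{gather}
As will be seen, $I(\nu)$ is the exponent of the probability that a server becomes idle when the phases of the servers have distribution $\nu$.

The function $J$ is concave in $c$ and is at most $c\bar\Lambda$. It vanishes at $c=0$, where its derivative equals $q_t(\mu d\,\nu)$. It follows that $I(\nu)>0$ if and only if \eqref{eq:deg} holds. (If $t\notin\Sigma(\nu)$ and $s$ is the last point of $\Sigma(\nu)$ before $t$, then $q_t\ge e^{-\theta(t-s)}q_s$.) So the queue is degenerate if and only if $I^*>0$.

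Integration by parts gives
\begin{equation}\label{eq:parts}
J(t,c,\nu)=c\Lambda_t-\varphi(ce^{-\theta d})-\int_0^dw(c,u)\,\nu((t-u,t])\,du ,
\end{equation}
where $w(c,u)=\theta ce^{-\theta u}\varphi'(ce^{-\theta u})\ge\kappa_0c$ and $\kappa_0=\theta e^{-\theta d}\varphi'(0)$. This has the following consequence. Let profiles $\nu$ and $\tilde\nu$ have distribution functions $V\le\tilde V$ with $V(t)=\tilde V(t)$, and let $a=\int_0^d(\tilde V-V)\,ds$. Then $t\in\Sigma(\tilde\nu)$ implies that $t\in\Sigma(\nu)$, and
\begin{equation}\label{eq:comp}
J(t,c,\tilde\nu)\ge J(t,c,\nu)+\kappa_0ac\ge(1+\kappa_0a/\bar\Lambda)\,J(t,c,\nu),\qquad
q_t(\mu d\,\tilde\nu)\ge q_t(\mu d\,\nu)+\kappa_0a .
\end{equation}
For profiles $\nu$ and $\nu'$, choose distribution functions with $\int_0^d(V-V')\,ds=0$ and put
\[
\rho(\nu,\nu')=\frac1d\int_0^d|V(s)-V'(s)|\,ds\le1 .
\]
By Helly's theorem, the profiles form a compact space under this metric, and its topology is the vague one.

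\begin{lemma}\label{le:maximin}
\begin{enumerate}
\item If $I^*>0$, then $I$ has a unique maximiser $\nu^*$, and, for some $\kappa>0$,
\begin{equation}\label{eq:sharp}
I^*-I(\nu)\ge\kappa\rho(\nu,\nu^*)\quad\text{for all profiles $\nu$.}
\end{equation}
The profile $\nu^*$ is $T$-periodic and has no atoms. It is uniform if $T/d$ is irrational or $\lambda$ is constant. If $T/d$ is rational, then
\begin{equation}\label{eq:equal}
\min_{t\equiv s}\ \sup_{0\le c<1}J(t,c,\nu^*)=I^*\quad\text{for every $s\in\Sigma(\nu^*)$.}
\end{equation}
\item If $I^*=0$, then $\mu d\,\nu$ is feasible for at most one profile $\nu$. Such a profile has no atoms.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I^*>0$. We first show that a maximiser exists. Take $\nu_m\to\nu^*$ with $I(\nu_m)\to I^*$, and distribution functions $V_m\to V^*$ at the continuity points of $V^*$. Fix $t\in\Sigma(\nu^*)$. If $\epsilon_m\downarrow0$ slowly enough, the points $t_m=\inf\{s:V_m(s)\ge V^*(t)-\epsilon_m\}$ converge to $t$. They belong to $\Sigma(\nu_m)$, and $\liminf_m\nu_m((t_m-u,t_m])\ge\nu^*((t-u,t])$ for almost all $u>0$. Choose $c_m$ with $J(t_m,c_m,\nu_m)\ge I(\nu_m)-1/m$ and assume that $c_m\to c\in[0,1]$. Fatou's lemma in \eqref{eq:parts} gives $J(t,c,\nu^*)\ge I^*$, where for $c=1$ the left side is the limit as $c\uparrow1$. Hence $I(\nu^*)=I^*$.

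Given $\nu$, take $V$ with $\int_0^d(V-V^*)\,ds=0$. Then $\tilde V=V\vee V^*$ is a distribution function of a profile $\tilde\nu$, and
\[
\int_0^d(\tilde V-V)\,ds=\int_0^d(\tilde V-V^*)\,ds=\frac d2\,\rho(\nu,\nu^*).
\]
At each $t$, $\tilde V$ agrees with $V$ or with $V^*$. By \eqref{eq:comp},
\[
I^*\ge I(\tilde\nu)\ge\bigl(1+\kappa_0d\rho(\nu,\nu^*)/(2\bar\Lambda)\bigr)I(\nu).
\]
This gives \eqref{eq:sharp} and uniqueness. A shift by a period of $\lambda$ preserves $I$, so it preserves $\nu^*$. If $T/d$ is irrational or $\lambda$ is constant, $\nu^*$ is therefore uniform.

Let $T/d$ be rational and $s\in\Sigma(\nu^*)$. Modulo a common period, there are finitely many $t\equiv s$. Suppose that $\sup_cJ(t-,c,\nu^*)>I^*$ for all of them. Then there are $h\in(0,d)$, $\eta>0$, and $\bar c<1$ such that $\max_{c\le\bar c}J(t,c,\nu^*)\ge I^*+\eta$ for all $t$ in the set $A=[s-h,s)+d\Z$. Form $\tilde\nu$ by moving, in each period, a fraction $\epsilon$ of the mass of $(s-h,s]$ to $s-h$. This raises the distribution function on $A$ and does not change it elsewhere. For $t\in A$ and $c\le\bar c$, $J$ changes by $O(\epsilon)$. For $t\notin A$, \eqref{eq:comp} applies with $a>0$. Thus $I(\tilde\nu)>I^*$ for small $\epsilon$, a contradiction. So $\sup_cJ(t-,c,\nu^*)\le I^*$ for some $t\equiv s$. On the other hand, $\sup_cJ(t,c,\nu^*)\ge I^*>0$ and
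\[
J(t-,c,\nu^*)=J(t,c,\nu^*)+\nu^*(\{s\})\bigl(\varphi(c)-\varphi(ce^{-\theta d})\bigr)\ge J(t,c,\nu^*)+\nu^*(\{s\})\,\mu dc .
\]
Therefore $\nu^*(\{s\})=0$ and \eqref{eq:equal} holds.

For part 2, suppose that two distinct profiles give feasible measures. By the last inequality in \eqref{eq:comp}, the maximum of their normalised distribution functions defines a profile that satisfies \eqref{eq:deg}, so $I^*>0$. Next, suppose that a feasible $\mu d\,\nu$ has an atom at $s$. Since $q$ jumps down by the size of the atom and cannot increase faster than at rate $\sup\lambda$, it is bounded away from zero on $[s-h,s)+d\Z$ for small $h$. Moving a small part of the atom to $s-h$ then produces a second feasible measure of this form.
\end{proof}

Let $\iota_n=T^{-1}\int_0^T\bE(n-B^n_t)\,dt$ be the mean number of idle servers.

\begin{lemma}\label{le:upper}
For every $n$, $\iota_n\le ne^{-nI^*}/(\mu d)$.
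\end{lemma}
\begin{proof}
Fix a profile $\nu$ with distribution function $V$. Define slots $t_l=\inf\{t:V(t)\ge l/n\}$, $l\in\Z$. Then $t_l\in\Sigma(\nu)$ and $t_{l+n}=t_l+d$. We construct an auxiliary system that runs by a timetable. Server $j$ owns the slots with $l\in j+n\Z$. It starts services at the epochs of a stationary renewal process on these slots, with interarrival distribution $G$, independently of the other servers, the arrivals, and the abandonment. Simultaneous slots are treated in the order of $l$. At each epoch the server takes a waiting customer. If there is none, we say that a \emph{failure} occurs, and the server takes a fictitious customer. At time $0$, all customers in service are fictitious, and the queue length is Poisson with mean $n\Lambda_0$.

Let $t=t_l>0$ and $u_i=t-t_{l-i}\in[0,d]$ for $i=1,\dots,n$. Condition on the epochs and use \eqref{eq:M} with $s_0=0$. The mean of $M$ equals $e^{-nc_0\Lambda_0}$. If the queue is empty just before slot $l$, then $M$ is at least $\exp(n\int_0^t\lambda_uc_u\,du)\prod(1-c_\tau)$, where the product is over all epochs $\tau$ that precede slot $l$. By Markov's inequality and on averaging over the epochs, the probability of an empty queue just before slot $l$ is at most
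\[
\exp\Bigl(-nc\Lambda_t+\sum_{i=1}^n\varphi(ce^{-\theta u_i})\Bigr).
\]
The inequality $t_{l'}>t-u$ means that $l'>nV(t-u)$, so $\#\{i:u_i<u\}\le n\nu((t-u,t])$. By \eqref{eq:parts}, the last display is at most $e^{-nJ(t,c,\nu)}$. Thus each slot is a failure with probability at most $e^{-nI(\nu)}$. It follows that real customers enter service at a long-run mean rate of at least $n\mu-(n/d)e^{-nI(\nu)}$.

We now couple this system with the original one, started with the same customers and with free servers. Primes refer to the auxiliary system. Let $E_t$ and $D_t$ count the entries into service and the service completions of real customers, and let $Y_t=E_t+Q_t$. Use the same arrivals in both systems, and give the $i$th real entrant the same service time in both. Take independent Poisson processes $R^l$, $l\ge1$, of rate $\theta$. Let a jump of $R^l$ at time $t$ cause an abandonment in the original system if $E_{t-}<l\le Y_{t-}$, and in the auxiliary system if $E'_{t-}<l\le Y'_{t-}$. The count processes of both systems have the correct laws.

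We claim that $Y\ge Y'$ and $E\ge E'$. This holds at time $0$. Suppose that it holds before an event time $t$. If $Y_{t-}=Y'_{t-}$, an abandonment in the original system entails one in the auxiliary system. So $Y_t\ge Y'_t$. Service times are positive and earlier entries have occurred no later in the original system, so $D_t\ge D'_t$. Hence
\[
E_t=\min(Y_t,n+D_t)\ge\min(Y'_t,n+D'_t)\ge E'_t ,
\]
which proves the claim. By Little's law, the long-run entry rate of the original system is $\mu(n-\iota_n)$. Therefore $\mu\iota_n\le(n/d)e^{-nI(\nu)}$.
\end{proof}

If all servers are busy at time $0$, with residual service times $r_1,\dots,r_n$, let $\nu^n$ be the profile that puts mass $1/n$ at each point of $r_j+d\Z$, for each $j$. Otherwise let $\nu^n$ be uniform. Thus $\nu^n$ is the empirical distribution of the phases.

\begin{theorem}\label{the:select}
Suppose that the queue is degenerate. Then, as $n\to\infty$,
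\[
\frac1n\log\iota_n\to-I^*\qquad\text{and}\qquad\rho(\nu^n,\nu^*)\to0\quad\text{in probability.}
\]
If, in addition, $T/d$ is rational and $G$ has finite variance, then, for some $C$,
\begin{equation}\label{eq:rigid}
\bP\bigl(\rho(\nu^n,\nu^*)>Cn^{-2/3}\log n\bigr)\to0 .
\end{equation}
\end{theorem}
\begin{proof}
Let $\beta_n$ be the probability that some server is idle at some time in $[0,4n^2]$. With probability bounded away from zero, no customer arrives within $1/n$ time units after the first such time. Hence, by Lemma~\ref{le:upper},
\begin{equation}\label{eq:beta}
\beta_n\le Cn^3\iota_n\le Cn^4e^{-nI^*}.
\end{equation}
Call a server \emph{good} if it is busy at time $0$ and $r_j\le n^2$. Let $n'$ be the number of good servers and $\nu'$ the empirical distribution of their phases. Fix $\delta\in(0,1)$, or put $\delta=0$ under the additional hypotheses. Let $\Gamma_n$ be the event that $B^n_0=n$, $Q^n_0\le n^2$, and $n-n'\le\delta n$. The mean number of servers with $r_j>n^2$ is at most $Cn\int_{n^2-T}^\infty\bar G(x)\,dx$. This is $o(n)$, and it is $O(1/n)$ if the variance is finite. Together with \eqref{eq:beta}, this shows that $\bP(\Gamma_n)\to1$. On $\Gamma_n$, we have $\rho(\nu',\nu^n)\le\delta$.

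The function $J(t,c,\nu')$ depends on $t$ only through $\Lambda_t$ and $t$ modulo $d$. For large $n$ and every $s$, the interval $[3n^2,4n^2]$ contains a point $t\equiv s$ with $\Lambda_t\le\Lambda_s+\delta$. For rational $T/d$ this follows by periodicity. For irrational $T/d$ it follows from the continuity of $\Lambda$ and the density of $d\Z$ modulo $T$. So this interval contains a point $t\in\Sigma(\nu')$ with $\sup_cJ(t,c,\nu')\le I(\nu')+2\delta$. (For $\delta=0$, the infimum in $I(\nu')$ is over finitely many values.) By Lemma~\ref{le:random} in the appendix,
\begin{equation}\label{eq:lowbeta}
\beta_n\ge e^{-n\epsilon_n}\,\bE\bigl(\mathbf 1_{\Gamma_n}e^{-nI(\nu')}\bigr),\qquad
\epsilon_n=C(\delta+\eta_n+n^{-2/3}\log n).
\end{equation}
Here $\eta_n\to0$, and $\eta_n=O(n^{-2})$ if the variance is finite. Since $I(\nu')\le I^*$ and $\delta$ can be arbitrarily small, \eqref{eq:beta} and \eqref{eq:lowbeta} give the limit of $n^{-1}\log\iota_n$. By \eqref{eq:sharp}, they also give
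\[
\bE\bigl(\mathbf 1_{\Gamma_n}e^{n\kappa\rho(\nu',\nu^*)}\bigr)\le Cn^4e^{n\epsilon_n}.
\]
The other two assertions follow by Markov's inequality.
\end{proof}

We can now prove the law of large numbers in full generality.

\begin{theorem}\label{the:lln}
Let $G$ be any distribution on $(0,\infty)$ with finite mean. If the queue is not degenerate, then \eqref{eq:LP} has a unique solution, which we denote by $k^*$. If the queue is degenerate, let $k^*=\mu d\,\nu^*$, where $\nu^*$ is the maximiser of \eqref{eq:I}. In either case $k^*$ is a $T$-periodic fluid solution without atoms, $k^n\to k^*$ in probability, and, for all $\epsilon>0$ and $L>0$,
\[
\lim_{n\to\infty}\bP\Bigl(\sup_{t\in[0,L]}\Bigl(\Bigl|\frac{Q^n_t}n-q_t(k^*)\Bigr|+\Bigl|\frac{B^n_t}n-b_t(k^*)\Bigr|\Bigr)>\epsilon\Bigr)=0 .
\]
\end{theorem}
\begin{proof}
Let $k$ be a limit point of the $k^n$. Suppose that the queue is not degenerate. Then Lemma~\ref{le:tight}, Lemma~\ref{le:fluid}, and part 2 of Lemma~\ref{le:maximin} show that \eqref{eq:LP} has a unique solution, that it has no atoms, and that it equals $k$ a.s.

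Suppose that the queue is degenerate. The measure $\mu d\,\nu^*$ is feasible and $T$-periodic, so $\gamma^*=\mu$. By Lemma~\ref{le:fluid}, $k=\mu d\,\nu$ for a random profile $\nu$. Let $f$ be continuous and $d$-periodic. By \eqref{eq:beta}, with probability tending to one no server is idle during $[0,d]$. On that event the phases do not change, so
\[
\frac1n\sum_if(\tau_i)\ind{\tau_i\le t<\tau_i+S_i}=\int_{(0,d]}f\,d\nu^n\quad\text{for all $t\in[0,d]$.}
\]
Average over $t\in[0,d]$. By Lemma~\ref{le:mart} and \eqref{eq:tail}, the left side converges, jointly with $k^n$, to the average of $\int_{(-\infty,t]}f(s)\bar G(t-s)\,k(ds)$. This integral equals $\int_{(0,d]}f\,d\nu$, because $\sum_{j\ge0}\bar G(u+jd)=1/(\mu d)$ for $u\in[0,d)$. By Theorem~\ref{the:select}, $\nu=\nu^*$ a.s.

Thus $k^n\to k^*$ in probability in both cases. Since $k^*$ has no atoms, Lemma~\ref{le:mart} and \eqref{eq:tail} show that $Q^n_t/n$ and $B^n_t/n$ converge in probability for each $t$, and the limits are continuous. Each of $Q^n$ and $B^n$ is the difference of two nondecreasing processes, one of which counts arrivals or entries into service. After division by $n$, both of these converge pointwise to continuous functions. So the convergence is locally uniform.
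\end{proof}

\begin{remark}
In the degenerate case the two limits do not commute. Take any $\nu$ that satisfies \eqref{eq:deg} and start the queue as the auxiliary system of Lemma~\ref{le:upper}, with the fictitious customers made real. The two systems agree until the first failure. So, with probability tending to one, the queue keeps its initial phases for a time $e^{nI(\nu)-o(n)}$. Letting $n\to\infty$ first yields $\mu d\,\nu$, while letting $t\to\infty$ first yields $\mu d\,\nu^*$.
\end{remark}

\begin{remark}
Let $\lambda$ be a nonconstant sinusoid with $\min_t\Lambda_t>\mu/\theta$. If $G$ is nonlattice, or if $T/d$ is irrational, then $q_t(k^*)=\Lambda_t-\mu/\theta$. If $T/d$ is rational, this formula is false. Indeed, for the uniform profile, $\sup_cJ(t,c,\nu)$ is a strictly increasing function of $\Lambda_t$. Since $\min_{t\equiv s}\Lambda_t$ is not constant in $s$, the uniform profile violates \eqref{eq:equal}. Thus the limit, as a function of $T$, is discontinuous at every rational multiple of $d$ at which $\min_t\Lambda_t>\mu/\theta$.
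\end{remark}

\begin{remark}
If $\lambda$ is constant, then every $T$ is a period, so the stationary $Q^n_t/n$ converges to $(\lambda-\mu)^+/\theta$ for every $G$. For the overloaded $M/D/n+M$ queue, the steady state therefore converges to the one equilibrium that, by \cite{LWb}, the fluid model never approaches. In that case $I^*=\theta^{-1}\max_{0\le c\le1}(\lambda c-\mu\sum_{j\ge1}c^j/j^2)$.
\end{remark}

\section{Convergence on the diffusion scale}\label{sec:clt}

The bound \eqref{eq:rigid} is $o(n^{-1/2})$, so the phases contribute no randomness on the diffusion scale. Let
\[
v_t(\nu)=\varphi''(0)\int_{(t-d,t]}e^{-2\theta(t-s)}\,\nu(ds),\qquad \sigma_t^2=q_t(k^*)+v_t(\nu^*).
\]

\begin{theorem}\label{the:clt}
Suppose that the queue is degenerate, $T/d$ is rational, and $G$ has finite variance. Then, for all real $z$,
\[
\lim_{n\to\infty}\int_0^T\Bigl|\bE\exp\Bigl(iz\,\frac{Q^n_t-nq_t(k^*)}{\sqrt n}\Bigr)-e^{-z^2\sigma_t^2/2}\Bigr|\,dt=0 .
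\]
In particular, let $G$ be lattice with finite variance and let $\lambda>\mu$ be constant. Then the stationary $(Q^n_t-n(\lambda-\mu)/\theta)/\sqrt n$ converges in distribution to a centred normal variable with variance
\begin{equation}\label{eq:var}
\frac{\lambda-\mu}\theta+\frac\mu{\theta(1-\hat g)}-\frac{\mu^2d}{2\theta}\coth\frac{\theta d}2,
\qquad\text{where }\hat g=\int e^{-\theta x}\,G(dx).
\end{equation}
\end{theorem}
\begin{proof}
By periodicity, we may let $t$ range over an interval of length $T$ in $[3n^2,4n^2]$. Condition on the state at time $0$, and suppose that $\Gamma_n$ occurs with $\delta=0$. Give each server its own sequence of service times. Its \emph{epochs} are $r_j$ plus the partial sums of that sequence, starting with $r_j$ itself. Let $\tilde Q$ be the queue from which a customer, if there is one, is removed at each epoch. It agrees with $Q^n$ until a server becomes idle.

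Apply \eqref{eq:M} to $\tilde Q$, given the epochs, with $c=1-e^{iz/\sqrt n}$. Multiply by $\prod(1-c_\tau)^{-1}$, the product being over all epochs in $(0,t]$, and average over the epochs. Any partial product has modulus at most $e^{C\sqrt n}$. So the event that a server becomes idle contributes an error with mean at most $e^{C\sqrt n}\beta_n$, which tends to zero by \eqref{eq:beta}. The epochs of each server on $[2n^2,t]$ are within $\eta_n=O(n^{-2})$ of stationary in total variation. The earlier epochs and the initial queue contribute factors that are exponentially close to one. Hence the conditional expectation of $e^{izQ^n_t/\sqrt n}$ equals $e^{-nJ(t,c,\nu^n)}(1+o(1))$, up to an error that vanishes in mean, uniformly in $t$.

Since $c=-iz/\sqrt n+z^2/(2n)+O(n^{-3/2})$, we have, uniformly in $t$ and $\nu$,
\[
-nJ(t,c,\nu)=iz\sqrt n\,q_t(\mu d\,\nu)-\frac{z^2}2\bigl(q_t(\mu d\,\nu)+v_t(\nu)\bigr)+O(n^{-1/2}).
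\]
By integration by parts, replacing $\nu^n$ with $\nu^*$ changes $q_t$ and $v_t$ by at most $C\rho(\nu^n,\nu^*)$ in $L^1$ over a period. This is $o(n^{-1/2})$ in probability by \eqref{eq:rigid}, and the first assertion follows.

For constant $\lambda$, take $T=d$. The integrand does not depend on $t$, and $\nu^*$ is uniform. With $a=e^{-\theta d}$, we have $\sum_{j\ge0}a^j\bE\xi_0\xi_j=\mu d/(1-\hat g)$, so
\[
\varphi''(0)=\mathbf{Var}\Bigl(\sum_{j\ge0}a^j\xi_{-j}\Bigr)+\frac{\mu d}{1-a^2}
=\frac{2\mu d}{(1-a^2)(1-\hat g)}-\frac{\mu^2d^2}{(1-a)^2}.
\]
Multiplying by $d^{-1}\int_0^de^{-2\theta u}du=(1-a^2)/(2\theta d)$ gives \eqref{eq:var}.
\end{proof}

\begin{remark}
If the servers were independent stationary renewal processes on $\R$, the last term of \eqref{eq:var} would be $-\mu^2/\theta^2$. For exponential service times that would give the variance $\lambda/\theta$ found in \cite{Puh}. The true variance for lattice service times is strictly smaller than the one given by this approximation. For deterministic service times it equals $(2\lambda-\mu)/(2\theta)$, as if customers entered service at perfectly regular intervals.
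\end{remark}

\appendix
\section{Appendix}

The first lemma concerns a queue with a deterministic list of removal epochs. As before, a failure is an attempted removal from an empty queue.

\begin{lemma}\label{le:fixed}
Fix $C_0$ and let $t-s_0\le C_0\log n$. Consider a queue that is empty at time $s_0$, with Poisson arrivals of rate $n\tilde\lambda_s\le nC_0$, abandonment rate $\theta$, and removal epochs $s_0<\tau_1\le\dots\le\tau_m=t$. With $c_s=ce^{-\theta(t-s)}$, let
\[
Y_l(c)=n\int_{s_0}^{\tau_l}\tilde\lambda_sc_s\,ds+\sum_{i\le l}\log(1-c_{\tau_i}).
\]
Then, for $n$ large, a failure occurs with probability at least
\[
\exp\Bigl(-\sup_{0\le c<1}Y_m(c)-Cn^{1/3}\log n\Bigr).
\]
The constant $C$ and the threshold for $n$ depend only on $C_0$ and $\theta$.
\end{lemma}
\begin{proof}
The $Y_l$ are concave, and $Y_m'(c)\to-\infty$ as $c\to1$. Let $c$ be the least number in $[0,1)$ with $\min_lY_l'(c)\le0$, and let $l$ be the first index with $Y_l'(c)\le0$. If $c>0$, then $Y_l'(c)=0\le Y_m'(c)$. The function $Y_m-Y_l$ is concave and vanishes at zero, so $Y_l(c)\le Y_m(c)$. This inequality also holds if $c=0$.

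With $p_s=e^{-\theta(t-s)}$, define the mean path under the change of measure \eqref{eq:M} by
\[
x_s=\frac{1-c_s}{p_s}\Bigl(n\int_{s_0}^s\tilde\lambda_up_u\,du-\sum_{\tau_i\le s}\frac{p_{\tau_i}}{1-c_{\tau_i}}\Bigr).
\]
It drops by one at each removal. Between removals, $\dot x_s=n\tilde\lambda_s(1-c_s)-\theta x_s/(1-c_s)$. After removal $i$ it has the sign of $Y'_i(c)$. Hence $0\le x_s\le Cn(1-c_s)$ before removal $l$. Just before that removal $x\le1$, with equality if $c>0$. In particular, $1-c_{\tau_l}\ge1/(Cn)$. The function
\[
H_s=n\int_{s_0}^s\tilde\lambda_uc_u\,du+\sum_{\tau_i\le s}\log(1-c_{\tau_i})+x_s\log(1-c_s)
\]
does not jump at removals. Up to removal $l$,
\[
\dot H_s=n\tilde\lambda_s\bigl(c_s+(1-c_s)\log(1-c_s)\bigr)+\frac{\theta x_s}{1-c_s}\bigl(-\log(1-c_s)-c_s\bigr)\ge0 ,
\]
and $H$ equals $Y_l(c)$ at that removal. Stop the queue just before its first failure or just before removal $l$, whichever comes first. Until then,
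\begin{equation}\label{eq:like}
\log M_s=H_s+(Q_s-x_s)\log(1-c_s)\le\sup Y_m+C|Q_s-x_s|\log n .
\end{equation}

Let $\bP^c$ be the measure whose density is the stopped $M$. Let $N$ be the number of arrivals minus the number of abandonments, compensated under $\bP^c$ and stopped. Then
\[
d(Q-x)=-\frac\theta{1-c_s}(Q-x)\,ds+dN,
\]
so $|Q-x|\le2\sup|N|$. Put $r=n^{1/3}$. As long as $|N|<r$, the total jump rate $R_s$ of $N$ is at most $Cn+2r\theta/(1-c_s)$, so $\int R_s\,ds\le Cn\log n$.

Let $f(y)=((1-y^2/r^2)^+)^2$. Its derivative is Lipschitz, $f''\ge-4/r^2$, and $f''\ge0$ for $|y|\ge r/\sqrt3$. Moreover, $f\ge1/4$ for $|y|\le r/\sqrt3+1$ when $r\ge10$. Therefore
\[
f(y\pm1)-f(y)\mp f'(y)\ge-8f(y)/r^2\quad\text{for all $y$.}
\]
It follows that $f(N_s)\exp(8r^{-2}\int_{s_0}^sR_u\,du)$, stopped when $|N|$ reaches $r$, is a $\bP^c$-submartingale. It starts at one and vanishes when $|N|$ reaches $r$. Hence
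\[
\bP^c(\sup|N|<r)\ge\exp(-Cn^{1/3}\log n).
\]

Let $A_j$ be the event that the first $l-1$ removals succeed and that $j$ customers are waiting just before removal $l$. On the event $\{\sup|N|<r\}$, either one of the first $l-1$ removals fails or $A_j$ occurs for some $j\le2r+1$. By \eqref{eq:like},
\[
\bP(\text{failure})+\sum_{1\le j\le2r+1}\bP(A_j)\ge\exp(-\sup Y_m-Cn^{1/3}\log n).
\]
Finally, mark the arrivals with their patience times and remove customers in the order of arrival. On $A_j$, deleting the $j$ waiting customers from the marked Poisson process does not affect the earlier removals and produces $A_0$. The mean number of arrivals whose patience lasts until $\tau_l$ is at most $nC_0/\theta$. So Mecke's formula \cite[Theorem 4.4]{LP} gives $\bP(A_j)\le(nC_0/\theta)^j\bP(A_0)/j!$. Since $A_0$ implies a failure, the lemma follows.
\end{proof}

Let $G$ be lattice with span $d$. Let $\eta_n$ be the total variation distance between the restrictions to $[n^2,\infty)$ of a zero-delayed and a stationary renewal process on $d\Z$. By the coupling of discrete renewal processes \cite[Chapter II]{Lin}, $\eta_n\to0$. If $G$ has finite variance, then the coupling time has finite mean, so $\eta_n=O(n^{-2})$.

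\begin{lemma}\label{le:random}
Suppose that at time $0$ all servers are busy, at most $n^2$ customers are waiting, and $n'\ge1$ servers are good. Let $\nu'$ be the empirical distribution of the phases of the good servers, and let $t\in\Sigma(\nu')$, $t\ge3n^2$. For $n$ large, the conditional probability that some server is idle at some time in $[0,t]$ is at least
\[
\exp\Bigl(-n\sup_{0\le c<1}J(t,c,\nu')-C\bigl(n-n'+n\eta_n+n^{1/3}\log n\bigr)\Bigr).
\]
The constant $C$ and the threshold for $n$ do not depend on $t$ or on the state at time $0$.
\end{lemma}
\begin{proof}
Give each server its own sequence of service times, and define its epochs as $r_j$ plus the partial sums, starting with $r_j$ itself. The epochs are independent of the arrivals and the abandonment. A server first becomes idle at the first failure for this list of epochs. By the monotone coupling of birth-and-death processes, discarding epochs or enlarging the queue can only reduce the probability of a failure.

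Let $\ell=(2/\theta)\log n$. Choose a good server $j_0$ with $r_{j_0}\equiv t$. With probability at least $\mu d-\eta_n\ge\mu d/2$ it has an epoch at $t$. Discard its other epochs, all epochs of the servers that are not good, and all epochs up to time $t-\ell$. With probability at least $1/2$, the initial customers have all abandoned by time $t-\ell$. The queue at that time is then Poisson with mean at most $n\bar\Lambda$. We may replace it with the queue produced by arrivals of rate $ne^\theta\bar\Lambda$ during the preceding unit of time. By Lemma~\ref{le:fixed}, the probability in question is at least
\begin{equation}\label{eq:quenched}
e^{-Cn^{1/3}\log n}\,\bE e^{-\sup_cY(c)},\qquad Y(c)=c(n\Lambda_t+1)-\sum_jZ_j(c).
\end{equation}
Here the sum is over the good servers $j\ne j_0$, and $Z_j(c)=-\sum\log(1-c_\tau)$, summed over the epochs $\tau$ of server $j$ in $(t-\ell,t]$.

Let $y(c)=-\log\bE e^{-Y(c)}$ and $r=n^{1/3}$. If $y'(0)\le2r$, put $c=0$. Otherwise choose $c\in(0,1)$ with $(1-c)y'(c)=2r$, which is possible because $y'\le n\Lambda_t+1$. In both cases $1-c\ge1/(Cn)$. Let $\tilde\bP$ have density proportional to $e^{-Y(c)}$. Under $\tilde\bP$, the $Z_j$ are independent and $Y'(c)$ has mean $y'(c)$. Also, $0\le(1-c)Z_j'(c)\le1/(1-e^{-\theta d})$. Hence $X=(1-c)(Y'(c)-y'(c))$ is a sum of at most $n$ independent, centred, uniformly bounded variables.

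If the variance $\sigma^2$ of $X$ is at most $r^2/2$, then $\tilde\bP(|X|\le r)\ge1/2$ by Chebyshev's inequality. Otherwise, the Berry--Esseen theorem \cite[Section XVI.5]{Fel} gives $\tilde\bP(|X|\le r)\ge(r/4-C)/\sigma$. In both cases this probability is at least $1/n$ for large $n$. On the event $\{|X|\le r\}$, either $c=0$ and $Y'(0)\le3r$, or $0\le(1-c)Y'(c)\le3r$. By concavity, $\sup Y\le Y(c)+3r$ on that event. Therefore
\begin{equation}\label{eq:annealed}
\bE e^{-\sup Y}\ge n^{-1}e^{-3r-y(c)}.
\end{equation}

It remains to bound $y(c)$. For a good server, let $u_j\in[0,d)$ satisfy $t-u_j\equiv r_j$, and put $c_j=ce^{-\theta u_j}$. For $x=c_j$, the product in the definition of $\varphi(x)$ is at most $C/(1-c_j)$, and its mean is at least $\mu d/(1-c_j)$. So replacing the stationary epochs with the actual ones changes the mean by a relative error of at most $C\eta_n$. Dropping the epochs up to time $t-\ell$ changes it by a relative error of at most $C/n^2$. Hence
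\[
\log\bE e^{Z_j(c)}\ge\varphi(c_j)-C(\eta_n+n^{-2}).
\]
For the omitted server $j_0$, we have $\varphi(c)\le C-\log(1-c)\le C\log n$. It follows that
\[
y(c)\le n'J(t,c,\nu')+(n-n')\bar\Lambda+Cn\eta_n+C\log n .
\]
Since $\sup_cJ(t,c,\nu')\ge0$, the lemma follows from \eqref{eq:quenched} and \eqref{eq:annealed}.
\end{proof}

\end{document}
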